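\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Dissipative solutions of the $b$-family]{Global existence, uniqueness and Lipschitz stability for dissipative solutions of the $b$-family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $b$-family of peakon equations is globally well-posed beyond wave breaking for every $1<b<3$, with no restriction on the size of the data or the sign of the momentum. Let $p=2/(b-1)$. Every bounded, locally absolutely continuous function whose positive slope is uniformly locally in $L^p$ generates exactly one global dissipative solution, and this condition on the slope is necessary. The characteristics, and the solution in $L^1_{\loc}$ of space-time, depend Lipschitz continuously on the data. A maximum principle takes the place of the conserved energy, which is available only for $b=2$.
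\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the Cauchy problem on the line for the $b$-family
\begin{equation}\label{eq:m}
m_t+um_x+bu_xm=0,\qquad m=u-u_{xx},
\end{equation}
beyond the time at which classical solutions cease to exist. We use the weak form
\begin{subequations}\label{eq:b}
\begin{align}
&u_t+\Big(\frac12u^2+P\Big)_x=0,\\
&P=G*\Big(\frac b2u^2+\frac{3-b}2u_x^2\Big),\qquad G(x)=\frac12e^{-|x|}.
\end{align}
\end{subequations}
The family goes back to Degasperis, Holm, and Hone \cite{DHH} and to Holm and Staley \cite{HS}, and it arises in shallow water theory \cite{DGH}. Its two integrable members are the Camassa--Holm equation \cite{CH}, where $b=2$, and the Degasperis--Procesi equation, where $b=3$.

For $1<b\le3$ the slope of a smooth solution can tend to $-\infty$ in finite time \cite{Co,EY,GLT}. The singularity is governed by the exponent
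\begin{equation}
p=\frac{2}{b-1},
\end{equation}
as the collision of a peakon with an antipeakon shows.

\begin{example}\label{ex:intro}
Let $b>1$. By the multipeakon equations \cite{DHH,HS}, the function
\begin{equation}\label{eq:pap}
u(x,t)=c(t)\big(e^{-|x+q(t)|}-e^{-|x-q(t)|}\big),\qquad q>0,
\end{equation}
solves \eqref{eq:b} if $q'=-c(1-e^{-2q})$ and $c'=(b-1)c^2e^{-2q}$. One solution is given by
\begin{equation*}
c=\frac1\sigma,\qquad 1-e^{-2q}=\sigma^p,\qquad \sigma'=-(b-1)(1-\sigma^p),\qquad \sigma(0)=\frac12 .
\end{equation*}
The function $\sigma$ reaches zero at a finite time $t_*$ and is comparable to $t_*-t$. We have
\begin{equation}\label{eq:rates}
u_x(0,t)=-\frac{2e^{-q}}{\sigma},\qquad \|u(t)\|_\infty=\sigma^{p-1},\qquad \int_\R u_x^2\,dx\asymp\sigma^{p-2}.
\end{equation}
For $b>3$ the amplitude blows up at $t_*$, and for $b=3$ a jump forms. For $1<b<3$ the solution tends uniformly to zero. The energy $\int u_x^2\,dx$ then tends to zero if $b<2$ and to infinity if $b>2$, but it is always integrable in time.
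\end{example}

Among the values $b>1$, a global theory of continuous solutions can therefore be expected only for $1<b<3$. We assume this from now on. An admissibility condition is also needed, because \eqref{eq:pap} can be continued past $t_*$ by zero as well as by $-u(x,2t_*-t)$. We study dissipative solutions. Their slope is bounded from above for positive times, which selects the first continuation.

The two integrable cases are well understood. For $b=2$, Xin and Zhang \cite{XZ} obtained global dissipative solutions for data in $H^1(\R)$. Lagrangian constructions of conservative, dissipative, and intermediate solutions were given in \cite{BC1,BC2,GHR,HR}, and uniqueness of dissipative solutions was proved by Jamr\'oz \cite{J}, see also Grunert \cite{G}. For $b=3$, Coclite and Karlsen \cite{CK} developed a theory of discontinuous entropy solutions. Both theories rest on a conserved quadratic functional, equivalent to the squared norm of $H^1$ and of $L^2$, respectively. No such functional is known for the other values of $b$. The global results for these values \cite{EY,GLT,GY,Mo} concern data for which no breaking occurs, typically because of a sign condition on $m$. Weak continuation has been studied for the generalized Proudman--Johnson equation \cite{CW}, the high frequency limit of \eqref{eq:m}. For \eqref{eq:m} itself with $b\ne2,3$ it has, to our knowledge, remained open whether general smooth data have a global weak solution.

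We settle this problem for all $1<b<3$. Theorem \ref{thm:main} gives a unique global dissipative solution for every bounded, locally absolutely continuous $u_0$ such that $(u_{0,x})_+$ is uniformly locally in $L^p$. This covers $W^{1,p}(\R)$, periodic data in $W^{1,p}_{\loc}(\R)$, all bounded Lipschitz functions, and $H^1(\R)$ if $b\geq 2$. The condition on $(u_{0,x})_+$ is necessary by Proposition \ref{prop:necessary}. Theorem \ref{thm:stability} gives Lipschitz dependence on the data after integration in time, and the optimal modulus of continuity at a fixed time. Conservative continuations are not considered here.

Our starting point is the work of Grunert and Nordli \cite{GN} on the two-component Hunter--Saxton system. There each characteristic has its own breaking time, at which the energy density drops. Two nearby solutions break at different times, and in between their densities are far apart. The key observation in \cite[Section 4]{GN} is that this discrepancy is small after integration in time, because the density is the time derivative of a continuous quantity that vanishes at breaking. For \eqref{eq:b} the density along a characteristic behaves like $(\tau-t)^{p-2}$ near the breaking time $\tau$, so it may be unbounded, and $\tau$ cannot be read off from the data. The observation nevertheless carries over. In Section \ref{sec:lagrange} we find a quantity $N$ whose time derivative is the density up to lower order terms, and we rewrite \eqref{eq:b} as a closed system in which only $N$ appears. This system is solved by a contraction in a norm that is integrated in time. We also use the $p$-th root of the Jacobian, a device known from the Hunter--Saxton and Proudman--Johnson equations \cite{BLM,L,SS}.

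In Section \ref{sec:euler} we show that dissipative solutions correspond exactly to solutions of the Lagrangian system. The passage from the former to the latter builds on the method of Dafermos \cite{D}, which also underlies \cite{J}. Global existence then follows from a maximum principle for the primitive of the momentum. In its simplest form it reads
\begin{equation}\label{eq:introbound}
\max\{|u(x,t)|,\,u_x(x,t)\}\le\big(\|u_0\|_\infty+\esssup u_{0,x}\big)\,e^{b\|u_0\|_\infty t}.
\end{equation}
Stability is proved in Section \ref{sec:stability}, and Appendix \ref{sec:examples} contains examples on the sharpness of the results.

\section{Local existence in Lagrangian coordinates}\label{sec:lagrange}

We begin with a formal derivation. Let $u$ be a smooth solution, let $y_t=u(y,t)$ with $y(\xi,0)=\xi$, and put $U=u(y,t)$, $V=u_x(y,t)$, and $J=y_\xi$. Since $\frac b2=\frac12+\frac1p$ and $\frac{3-b}2=1-\frac1p$, we have
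\begin{equation*}
J_t=VJ,\qquad V_t=-\frac1pV^2+\frac b2U^2-P(y,t).
\end{equation*}
The pressure $P$ disappears if we introduce
\begin{equation}\label{eq:W}
W(\xi,t)=\int_0^t\Big(P-\frac12u^2\Big)(y(\xi,s),s)\,ds
\end{equation}
and $Z=V+W$, for then
\begin{equation}\label{eq:Z}
pZ_t=U^2-(Z-W)^2.
\end{equation}
This Riccati equation becomes linear in the variables $a=J^{1/p}$ and $n=Za$:
\begin{equation}\label{eq:an}
\begin{aligned}
pa_t&=n-Wa,& a(\xi,0)&=1,\\
pn_t&=Wn+(U^2-W^2)a,\qquad& n(\xi,0)&=u_{0,x}(\xi).
\end{aligned}
\end{equation}
It remains to recover $U$ and $W$. With $N=ZJ$ we have $U_\xi=N-WJ$, and integration of \eqref{eq:b} between two characteristics gives $W_\xi=u_0-UJ$. The bounded solution of these two equations is
\begin{equation}\label{eq:UW}
\begin{aligned}
(W+U)(\xi,t)&=\int_{-\infty}^\xi e^{y(\eta,t)-y(\xi,t)}\big(N(\eta,t)+u_0(\eta)\big)\,d\eta,\\
(W-U)(\xi,t)&=\int_\xi^{\infty} e^{y(\xi,t)-y(\eta,t)}\big(N(\eta,t)-u_0(\eta)\big)\,d\eta.
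\end{aligned}
\end{equation}
Breaking corresponds to $a=0$, and the dissipative continuation keeps $J=N=0$ from then on.

We now make this precise. Write $\|f\|_{\ul}=\sup_x\int_x^{x+1}|f|$, and note that
\begin{equation}\label{eq:ul}
\int_0^\infty e^{-\eta}|f(\xi\pm\eta)|\,d\eta\le2\|f\|_{\ul}.
\end{equation}
Throughout the paper,
\begin{equation}
\begin{gathered}
\gamma=\min\{1,p-1\},\\
\rho(z)=(1+z_+)^{p-1}(1+|z|),\qquad h(z)=\int_0^z(1+\zeta_+)^{p-1}\,d\zeta .
\end{gathered}
\end{equation}
We have $1+|h|\le\rho\le1+p|h|$.

\begin{definition}[Initial data]\label{def:D}
Let $\D$ be the set of bounded, locally absolutely continuous functions $u$ on $\R$ with $\|(u_x)_+^p\|_{\ul}<\infty$. We equip it with the metric
\begin{equation*}
d(u,\bar u)=\|u-\bar u\|_\infty+\|h(u_x)-h(\bar u_x)\|_{\ul},
\end{equation*}
and we put $\D^M=\{u\in\D\mid \|u\|_\infty+\|\rho(u_x)\|_{\ul}\le M\}$ for $M\geq1$.
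\end{definition}

Since $\|u_x\|_{\ul}\le2\|(u_x)_+\|_{\ul}+2\|u\|_\infty$, each $u\in\D$ lies in some $\D^M$, where $M$ depends only on $b$ and on upper bounds for $\|u\|_\infty$ and $\|(u_x)_+^p\|_{\ul}$. For $u_0\in\D$ we fix a finite Borel representative of $u_{0,x}$ and write $\rho_0=\rho(u_{0,x})$.

\begin{definition}[Lagrangian solutions]\label{def:lag}
Let $u_0\in\D$, and let $U$ and $W$ be bounded and continuous on $\R\times[0,T]$. Put $y(\xi,t)=\xi+\int_0^tU(\xi,s)\,ds$, and let $(a,n)$ solve \eqref{eq:an}. Let $\tau(\xi)$ be the first zero of $a(\xi,\cdot)$, with $\tau(\xi)=\infty$ if there is none. For $t<\tau(\xi)$ define
\begin{equation*}
J=a^p,\qquad N=a^{p-1}n,\qquad Z=\frac na,\qquad V=Z-W,
\end{equation*}
and for $t\ge\tau(\xi)$ put $J=N=V=0$. Define $\Gamma(U,W)=(U^*,W^*)$ by letting $W^*\pm U^*$ be the right hand sides of \eqref{eq:UW}.

We call $(U,W)$ a \emph{Lagrangian solution} with data $u_0$ if $\Gamma(U,W)=(U,W)$ and each $U(\cdot,t)$ is locally absolutely continuous, with $|U_\xi|\le C\rho_0$ for a constant $C$ independent of $t$.
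\end{definition}

The energy density along a characteristic is
\begin{equation}
E=\Big(\frac b2U^2+\frac{3-b}2V^2\Big)J\ge0 .
\end{equation}
The next two lemmas concern a single label $\xi$, which we suppress. Thus $U$ and $W$ are continuous functions on $[0,T]$, and $z=n(0)$ is a real number. We assume that
\begin{equation}\label{eq:K}
|U|+|W|\le K,\qquad K\ge1,
\end{equation}
and abbreviate $\lambda=1+z_+$ and $\Lambda=1+|z|$, so that $\rho(z)=\lambda^{p-1}\Lambda$. The constants $C$ depend only on $b$, $K$, and an upper bound for $T$.

\begin{lemma}\label{lem:one}
For $t\in[0,T]$ with $t<\tau$ we have
\begin{gather}
a\le e^{2K^2t}\lambda,\qquad |n|\le e^{2K^2t}\Lambda,\qquad t\le C\lambda/\Lambda,\label{eq:anbound}\\
Z\le\max\{z,K\},\qquad Z\le K+p/t.\label{eq:Zbound}
\end{gather}
The functions $J$ and $N$ are absolutely continuous on $[0,T]$ and satisfy
\begin{equation}\label{eq:JN}
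J_t=N-WJ=VJ,\qquad N_t=E+WVJ-\frac12U^2J.
\end{equation}
Moreover,
\begin{equation}\label{eq:JNbound}
J+V_+^pJ\le C\lambda^p,\qquad |N|+|V|J+\int_0^TE\,dt\le C\rho(z).
\end{equation}
\end{lemma}

\begin{proof}
For $t<\tau$, equation \eqref{eq:Z} follows from \eqref{eq:an}. Its right hand side equals $-(Z-W-U)(Z-W+U)$, and hence
\begin{equation}\label{eq:ric}
pZ_t\le-(|Z|-K)^2\qquad\text{whenever }|Z|\ge K.
\end{equation}
This gives \eqref{eq:Zbound}. If $z\le-2K$, it also gives $t\le p/(|z|-K)\le4p/\Lambda$ for $t<\tau$. If $z>-2K$, then $\lambda/\Lambda\geq1/(1+2K)$. In both cases $t\le C\lambda/\Lambda$. Gronwall's inequality yields $|a|+|n|\le e^{2K^2t}\Lambda$, which proves \eqref{eq:anbound} for $z\ge0$. For $z<0$ we have $pa_t=(Z-W)a\le2Ka$, and the bound on $a$ follows again.

The bounds on $J$, $N$, and $VJ=N-WJ$ are now immediate. For $V_+^pJ$, use $|V|^pJ=|n-Wa|^p$ if $z\ge0$ and $V\le2K$ if $z<0$. A direct computation gives \eqref{eq:JN} for $t<\tau$. Integrating the second equation, we find that $\int_0^tE\,ds\le C\rho(z)$ for $t<\tau$. Since $E\ge0$, the function $N_t$ is integrable up to $\min\{\tau,T\}$. If $\tau\le T$, then $J$ and $N$ tend to zero as $t\uparrow\tau$, because $p>1$. Hence they are absolutely continuous on $[0,T]$.
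\end{proof}

In particular, the integrals that define $\Gamma$ converge. The following lemma is our version of the time-integrated estimate of \cite{GN}.

\begin{lemma}\label{lem:two}
Let $(U,W,z)$ and $(\bar U,\bar W,\bar z)$ satisfy \eqref{eq:K}. Put $R=\rho(z)+\rho(\bar z)$ and
\begin{equation*}
\omega(t)=\int_0^t\big(|U-\bar U|+|W-\bar W|\big)\,ds,\qquad \Delta(t)=R\,\omega(t)+|h(z)-h(\bar z)|.
\end{equation*}
Then, for $0\le s\le t\le T$,
\begin{subequations}
\begin{align}
\int_s^t|N-\bar N|\,d\sigma&\le C(t-s)^\gamma\Delta(t),\label{eq:twoa}\\
|J(t)-\bar J(t)|&\le C\Delta(t),\label{eq:twob}\\
|N(t)-\bar N(t)|&\le CR^{1-\gamma}\Delta(t)^\gamma.\label{eq:twoc}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Join the two triples by a line segment with parameter $\theta\in[0,1]$. Condition \eqref{eq:K} holds along the segment. All quantities, including $\lambda$, $\Lambda$, and $\tau$, now depend on $\theta$, and a prime denotes $\partial_\theta$. Put $\kappa(t)=\Lambda\omega(t)+|z-\bar z|$, where $z$ and $\bar z$ are the endpoint values. Since $\rho$ is at most $R$ between $z$ and $\bar z$,
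\begin{equation}\label{eq:kappa}
\int_0^1\lambda^{p-1}\kappa(t)\,d\theta\le\Delta(t).
\end{equation}

The solution of the linear system \eqref{eq:an} is $C^1$ in $\theta$, and Gronwall's inequality gives $|a'|+|n'|\le C\kappa$. Before breaking there is a better bound for $a'$. Indeed, $pa'_t=n'-Wa'-W'a$ and $a'(0)=0$, so $|a'(t)|\le Ct\kappa(t)+C\lambda\omega(t)$ for $t<\tau$. By \eqref{eq:anbound},
\begin{equation}\label{eq:var}
|n'|\le C\kappa,\qquad |a'|\le C\frac\lambda\Lambda\kappa\qquad\text{for }t<\tau.
\end{equation}

Next we take account of the dependence of $\tau$ on $\theta$. For fixed $t$ the set $O_t=\{\theta\mid t<\tau\}$ is relatively open in $[0,1]$. Let $\theta_0$ belong to its closure but not to $O_t$. For this parameter, $a$ is nonnegative on $[0,t]$ and has a zero there. At a zero of $a$ we have $pa_t=n\neq0$, since $(a,n)$ is a nontrivial solution of a linear system. The zero must therefore be at $t$. Hence $J(t)$ and $N(t)$ tend to zero as $\theta\to\theta_0$ within $O_t$. They vanish outside $O_t$, so
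\begin{equation}\label{eq:ftc}
|N(t)-\bar N(t)|\le\int_{O_t}|N'(t)|\,d\theta,
\end{equation}
and the same holds with $J$ or $|N|^{1/\gamma-1}N$ in place of $N$.

By \eqref{eq:var}, $|J'|\le C\lambda^{p-1}\kappa$, and \eqref{eq:twob} follows from \eqref{eq:kappa}. Furthermore,
\begin{equation}\label{eq:Nprime}
|N'|\le C\kappa\Big(\frac\lambda\Lambda a^{p-2}|n|+\lambda^{p-1}\Big).
\end{equation}
If $p\ge2$, the right hand side is at most $C\lambda^{p-1}\kappa$, which proves \eqref{eq:twoc} and \eqref{eq:twoa}.

Let $p<2$, so that $\gamma=p-1$. The function $g=|N|^{1/\gamma-1}N$ equals $a|n|^{1/\gamma-1}n$ on $O_t$, and there
\begin{equation*}
|g'|\le C\lambda\Lambda^{1/\gamma-1}\kappa\le CR^{1/\gamma-1}\lambda^{p-1}\kappa .
\end{equation*}
Thus $|g-\bar g|\le CR^{1/\gamma-1}\Delta$, and \eqref{eq:twoc} follows from $|N-\bar N|\le2|g-\bar g|^\gamma$.

To prove \eqref{eq:twoa} we use that the singular term in \eqref{eq:Nprime} is essentially a time derivative. Fix $\theta$, and let $f=a^{p-1}$ and $I=[s,t]\cap[0,\tau)$. We have $pf_t=(p-1)(Z-W)f$, and so $a^{p-2}|n|=|Z|f\le C(|f_t|+f)$. By \eqref{eq:ric}, $I$ splits into two intervals, possibly empty, with $Z>K$ on the first and $Z\le K$ on the second. On the first, $|f_t|=f_t$. On the second, $f_t\le Cf$ and hence $|f_t|\le-f_t+2Cf$. Therefore
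\begin{equation*}
\int_Ia^{p-2}|n|\,d\sigma\le C\osc_If+C\lambda^{p-1}(t-s)\le C\Lambda^{\gamma}(t-s)^\gamma ,
\end{equation*}
where the last step uses $|a_t|\le C\Lambda$. Since $\lambda\Lambda^{\gamma-1}\le\lambda^{p-1}$, we obtain from \eqref{eq:Nprime} that
\begin{equation*}
\int_I|N'|\,d\sigma\le C\lambda^{p-1}\kappa(t)(t-s)^\gamma .
\end{equation*}
Integration in $\theta$, together with \eqref{eq:ftc} and \eqref{eq:kappa}, gives \eqref{eq:twoa}.
\end{proof}

We return to functions of $(\xi,t)$ and measure the distance between two pairs by
\begin{equation}\label{eq:Dt}
D(t)=\sup_{\xi\in\R}\int_0^t\big(|U-\bar U|+|W-\bar W|\big)(\xi,s)\,ds .
\end{equation}
From now on the constants may also depend on $M$.

\begin{lemma}\label{lem:Gamma}
Let $u_0,\bar u_0\in\D^M$ and $d_0=d(u_0,\bar u_0)$. Let $(U,W)$ and $(\bar U,\bar W)$ be continuous pairs satisfying \eqref{eq:K}, and form $(U^*,W^*)$ and $(\bar U^*,\bar W^*)$ with the data $u_0$ and $\bar u_0$, respectively. Then $\Theta=|U^*-\bar U^*|+|W^*-\bar W^*|$ satisfies
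\begin{equation}\label{eq:Gamma}
\int_s^t\Theta(\xi,\sigma)\,d\sigma\le C(t-s)^\gamma\big(D(t)+d_0\big),\qquad \Theta(\xi,t)\le C\big(D(t)+d_0\big)^\gamma .
\end{equation}
If both pairs are Lagrangian solutions, then
\begin{equation}\label{eq:Dlip}
D(T)\le Cd_0 .
\end{equation}
In particular, a Lagrangian solution is determined by its data.
\end{lemma}

\begin{proof}
We have $|y-\xi|\le KT$ and $|y-\bar y|\le D(t)$. The kernels in \eqref{eq:UW} are thus bounded by $Ce^{-|\xi-\eta|}$, and those of the two pairs differ by at most $Ce^{-|\xi-\eta|}D(t)$. By \eqref{eq:ul} and \eqref{eq:JNbound},
\begin{equation*}
\Theta(\xi,t)\le C\big(D(t)+d_0\big)+C\int_\R e^{-|\xi-\eta|}|N-\bar N|(\eta,t)\,d\eta .
\end{equation*}
Apply Lemma \ref{lem:two} for each $\eta$, and note that $\|R\|_{\ul}\le2M$ and $\|\Delta(t)\|_{\ul}\le2MD(t)+d_0$. The first bound in \eqref{eq:Gamma} follows from \eqref{eq:twoa}. The second follows from \eqref{eq:twoc}, H\"older's inequality, and $D+d_0\le C$.

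For Lagrangian solutions the first bound gives $D(t)\le D(s)+C(t-s)^\gamma(D(t)+d_0)$. Hence $D(t)+d_0\le2(D(s)+d_0)$ whenever $C(t-s)^\gamma\le\frac12$. Finitely many such steps yield \eqref{eq:Dlip}.
\end{proof}

\begin{lemma}\label{lem:local}
For each $M$ there is $T_0=T_0(b,M)>0$ such that every $u_0\in\D^M$ has a Lagrangian solution on $[0,T_0]$ satisfying \eqref{eq:K} with $K=4e^{p+1}M$.
\end{lemma}

\begin{proof}
Let $2K^2T_0\le1$. Denote by $\mathcal B$ the set of continuous pairs on $\R\times[0,T_0]$ that satisfy \eqref{eq:K} and
\begin{equation*}
|U(\xi,t)-U(\eta,t)|\le4K\int_\eta^\xi\rho_0\qquad\text{for }\eta<\xi .
\end{equation*}
This set is closed under uniform convergence. For $(U,W)\in\mathcal B$ we have $|N|\le e^p\rho_0$ by \eqref{eq:anbound}, and the kernels in \eqref{eq:UW} are at most $e^{1-|\xi-\eta|}$. Therefore
\begin{equation*}
|U^*|+|W^*|=\max_\pm|W^*\pm U^*|\le2e(e^p+1)M\le K.
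\end{equation*}
Since $N$ is continuous in $t$, dominated convergence shows that $U^*$ and $W^*$ are continuous. The function $y(\cdot,t)$ is locally absolutely continuous with $|y_\xi|\le1+4KT_0\rho_0\le3\rho_0$. So $U^*$ and $W^*$ are locally absolutely continuous in $\xi$, with
\begin{equation}\label{eq:star}
U^*_\xi=N-W^*y_\xi,\qquad W^*_\xi=u_0-U^*y_\xi .
\end{equation}
Hence $|U^*_\xi|\le(e^p+3K)\rho_0\le4K\rho_0$, and $\Gamma$ maps $\mathcal B$ into itself.

Decrease $T_0$ so that $CT_0^\gamma\le\frac12$ in \eqref{eq:Gamma}, and iterate $\Gamma$ starting from $(0,0)$. By the first bound in \eqref{eq:Gamma}, the distances \eqref{eq:Dt} between consecutive iterates decay geometrically. By the second bound, so do their uniform distances. The iterates thus converge uniformly to an element of $\mathcal B$, and the second bound shows that the limit is a fixed point.
\end{proof}

Finally we check that the fixed point has the properties used in the formal derivation.

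\begin{lemma}\label{lem:compat}
A Lagrangian solution satisfies, for every $t$ and almost every $\xi$,
\begin{equation}\label{eq:compat}
y_\xi=J,\qquad U_\xi=VJ,\qquad W_\xi=u_0-UJ .
\end{equation}
For every $\xi$ the function $U(\xi,\cdot)$ is absolutely continuous, and
\begin{equation}\label{eq:Ut}
U_t=\frac12\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}E(\eta)\,d\eta-\frac12\int_\xi^\infty e^{y(\xi)-y(\eta)}E(\eta)\,d\eta .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem, $y(\cdot,t)$ is locally absolutely continuous with derivative $j=1+\int_0^tU_\xi\,ds$. As in \eqref{eq:star} we have $U_\xi=N-Wj$ and $W_\xi=u_0-Uj$. Thus, for almost every $\xi$, the function $j$ solves $j_t=N-Wj$ with $j(0)=1$. By \eqref{eq:JN}, $J$ solves the same linear problem. This proves \eqref{eq:compat}.

Let $A=W+U$ and $B=W-U$. Then $A_\xi=N+u_0-AJ$ and $B_\xi=u_0-N+BJ$. Using \eqref{eq:JN} and \eqref{eq:compat}, one finds
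\begin{align*}
\big(e^{y}(N+u_0)\big)_t&=e^{y}E+\Big(e^{y}\big(AU-\tfrac12U^2\big)\Big)_\xi,\\
\big(e^{-y}(N-u_0)\big)_t&=e^{-y}E+\Big(e^{-y}\big(BU+\tfrac12U^2\big)\Big)_\xi.
\end{align*}
By \eqref{eq:JNbound}, the terms of the first identity are integrable over $(-\infty,\xi)\times(0,T)$, and those of the second over $(\xi,\infty)\times(0,T)$. It follows from \eqref{eq:UW} that $e^yA$ and $e^{-y}B$ are absolutely continuous in $t$, and that
\begin{equation*}
A_t=\int_{-\infty}^\xi e^{y(\eta)-y(\xi)}E\,d\eta-\frac12U^2,\qquad B_t=\int_\xi^\infty e^{y(\xi)-y(\eta)}E\,d\eta-\frac12U^2 .
\end{equation*}
Half the difference is \eqref{eq:Ut}.
\end{proof}

\section{Global existence and uniqueness in Eulerian coordinates}\label{sec:euler}

We first define dissipative solutions without reference to characteristics and identify them with Lagrangian solutions. After that we prove the maximum principle and deduce global existence.

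\begin{definition}[Dissipative solutions]\label{def:diss}
A function $u$ on $\R\times[0,T]$ is a \emph{dissipative solution} if
\begin{itemize}
\item[(i)] $u$ is bounded and continuous, $u_x\in L^2_{\loc}$, and $\big\|\int_0^Tu_x^2\,dt\big\|_{\ul}<\infty$,
\item[(ii)] \eqref{eq:b} holds in the sense of distributions on $\R\times(0,T)$,
\item[(iii)] for each $s>0$, $u_x$ is essentially bounded from above on $\R\times(s,T)$,
\item[(iv)] for each bounded interval $I$,
\begin{equation*}
\lim_{k\to\infty}\ \esssup_{0<t<T}\int_{I\cap\{u_x(\cdot,t)>k\}}u_x(x,t)^p\,dx=0 .
\end{equation*}
\end{itemize}
A \emph{global} dissipative solution has these properties for every $T$.
\end{definition}

\begin{remark}
In the presence of (iii), condition (iv) restricts only the behavior as $t\downarrow0$. It cannot be omitted, see Example \ref{ex:iv}. Both conditions hold if $u_x$ is bounded from above on the whole strip, so every strong solution in $C([0,T],H^s(\R))$ with $s>\frac32$ is dissipative. For $b=2$ the solutions in the sense of \cite{J} are dissipative as well. They satisfy (i)--(iii) and $\|u(t)\|_{H^1}\le\|u_0\|_{H^1}$. The last inequality forces $u(t)\to u_0$ in $H^1$ as $t\downarrow0$, which implies (iv).
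\end{remark}

We record some consequences of (i) and write $S=\frac b2u^2+\frac{3-b}2u_x^2$. Call $t$ \emph{regular} if $u(\cdot,t)$ is locally absolutely continuous with derivative $u_x(\cdot,t)$, and $P(0,t)<\infty$. Almost every $t$ is regular. For such $t$ we have $P(\cdot,t)\in W^{2,1}_{\loc}$ and
\begin{equation}\label{eq:P}
P_{xx}=P-S,\qquad |P_x(x,t)|\le P(x,t)\le e^{|x-x_0|}P(x_0,t).
\end{equation}
Moreover, $\sup_{x_0}\int_0^TP(x_0,t)\,dt<\infty$.

We will often use the change of variables
\begin{equation}\label{eq:cov}
\int_{y(\xi_1)}^{y(\xi_2)}f(x)\,dx=\int_{\xi_1}^{\xi_2}f(y(\xi))\,y_\xi(\xi)\,d\xi .
\end{equation}
It holds if $y$ is nondecreasing and absolutely continuous and $f$ is a nonnegative or integrable Borel function.

\begin{proposition}\label{prop:LtoE}
Let $(U,W)$ be a Lagrangian solution on $[0,T]$ with data $u_0\in\D^M$ that satisfies \eqref{eq:K}. Then $u(y(\xi,t),t)=U(\xi,t)$ defines a dissipative solution with $u(0)=u_0$. For every $t$ we have $u(t)\in\D^C$ with $C=C(b,K,M,T)$, and $u_x(y,t)=V$ for almost every $\xi$ with $t<\tau(\xi)$. Moreover,
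\begin{equation}\label{eq:oleinik}
u_x\le2K+p/t,\qquad u_x\le K+\max\{K,\esssup u_{0,x}\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:compat}, $y(\cdot,t)$ is nondecreasing, and $U(\cdot,t)$ is constant on every interval on which $y(\cdot,t)$ is constant. Since $|y-\xi|\le KT$, the map $y(\cdot,t)$ is onto, and $u$ is well defined. If $(y(\xi_k,t_k),t_k)\to(x,t)$, then the $\xi_k$ are bounded, and each cluster point $\xi$ satisfies $y(\xi,t)=x$. Hence $u$ is continuous. At $t=0$ we have $N=u_{0,x}$, and \eqref{eq:UW} gives $U=u_0$.

Let $v(x,t)=V(\xi,t)$, where $\xi$ is the smallest label with $y(\xi,t)=x$. This is a Borel function, and $v(y(\xi,t),t)=V(\xi,t)$ wherever $y(\cdot,t)$ has a positive derivative. By \eqref{eq:cov} and \eqref{eq:compat}, $u(\cdot,t)$ is locally absolutely continuous with derivative $v(\cdot,t)$. The labels of the points of $[x,x+1]$ lie in $[x-KT,x+1+KT]$. Therefore \eqref{eq:JNbound} and \eqref{eq:cov} give (i) and $u(t)\in\D^C$. From \eqref{eq:Zbound} we get \eqref{eq:oleinik} and hence (iii). If $V>k>2K$, then $u_{0,x}(\xi)>k-K$ by \eqref{eq:Zbound}. The integral in (iv) is thus at most
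\begin{equation*}
C\int_{I'\cap\{u_{0,x}>k-K\}}(1+u_{0,x})^p\,d\xi
\end{equation*}
for a fixed bounded interval $I'$, and (iv) follows.

By \eqref{eq:cov}, equation \eqref{eq:Ut} says that $U_t=-P_x(y,t)$. For $\phi\in C_c^\infty(\R\times(0,T))$ we obtain
\begin{align*}
0&=\iint\big(U\phi(y,t)J\big)_t\,d\xi\,dt
=\iint\big(-P_x\phi+u(\phi_t+u\phi_x)+uu_x\phi\big)\,dx\,dt\\
&=\iint\Big(u\phi_t+\Big(\frac12u^2+P\Big)\phi_x\Big)\,dx\,dt,
\end{align*}
which is (ii).
\end{proof}

For the converse we need the time integral of the flux,
\begin{equation}\label{eq:w}
w(x,t)=\int_0^t\Big(\frac12u^2+P\Big)(x,s)\,ds .
\end{equation}
If (i) and (ii) hold, then $w$ is bounded and continuous, and
\begin{equation}\label{eq:wx}
w\ge0,\qquad w_x=u_0-u .
\end{equation}

\begin{proposition}\label{prop:EtoL}
Let $u$ be a dissipative solution on $[0,T]$ with $u(0)=u_0\in\D$. For each $\xi$ the problem $y_t=u(y,t)$, $y(\xi,0)=\xi$, has exactly one solution. With $U=u(y,t)$ and $W$ given by \eqref{eq:W}, the pair $(U,W)$ is a Lagrangian solution with data $u_0$, and
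\begin{equation}\label{eq:Ww}
W(\xi,t)=w(y(\xi,t),t)-\int_\xi^{y(\xi,t)}u_0(x)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
By a characteristic we mean any $C^1$ solution of $X'=u(X,t)$. By Peano's theorem there is at least one through each point, defined on all of $[0,T]$. By \eqref{eq:P} there is $K\ge1$ such that
\begin{equation}\label{eq:Keuler}
\|u\|_\infty+\int_0^T\Big(P+\frac12u^2\Big)(X(t),t)\,dt\le K
\end{equation}
for all characteristics $X$.

\emph{Step 1: The velocity along a characteristic.} The following argument is due to Dafermos \cite{D}. The function $u$ is continuous and belongs to $W^{1,1}_{\loc}$. Integrating \eqref{eq:b} between $X$ and $X+\varepsilon$, for either sign of $\varepsilon$, we get
\begin{multline*}
\bigg[\int_{X(\sigma)}^{X(\sigma)+\varepsilon}u(x,\sigma)\,dx\bigg]_{\sigma=s}^{\sigma=t}+\int_s^t\!\int_{X(\sigma)}^{X(\sigma)+\varepsilon}P_x\,dx\,d\sigma\\
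=-\frac12\int_s^t\big(u(X+\varepsilon,\sigma)-u(X,\sigma)\big)^2\,d\sigma\le0 .
\end{multline*}
Divide by $\varepsilon$ and let $\varepsilon\to0$ from both sides. By \eqref{eq:P} and dominated convergence,
\begin{equation}\label{eq:daf}
u(X(t),t)-u(X(s),s)=-\int_s^tP_x(X(\sigma),\sigma)\,d\sigma .
\end{equation}

\emph{Step 2: The Jacobian.} Let $s\in[0,T)$, and assume the following:
\begin{itemize}
\item[$(*)$] The function $u(\cdot,s)$ is locally absolutely continuous, exactly one forward characteristic $y(\xi,\cdot)$ starts from each point $(\xi,s)$, and $y(\cdot,t)$ is locally absolutely continuous for each $t\ge s$.
\end{itemize}
In this step we take $s$ as the origin of time, write $u_0$ for $u(\cdot,s)$, and define $U$ and $W$ accordingly. By \eqref{eq:Keuler} they satisfy \eqref{eq:K}. For each label define $\tau$, $J$, $N$, and $V$ as in Definition \ref{def:lag}. We claim that
\begin{equation}\label{eq:claim}
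y_\xi=J,\qquad U_\xi=VJ\qquad\text{for every $t$ and almost every $\xi$.}
\end{equation}

Uniqueness of characteristics implies that $y(\cdot,t)$ is nondecreasing. Let $j$ be a Borel representative of $y_\xi$. Let $v$ be a finite Borel representative of $u_x$ that satisfies the bounds in (iii) everywhere, and use it to define $S$. By \eqref{eq:cov}, the functions $v(y,t)j$ and $(S-P)(y,t)j$ are integrable on bounded sets. Put
\begin{equation*}
\tilde J=1+\int_0^tv(y,\sigma)j\,d\sigma,\qquad \tilde Q=u_{0,x}+\int_0^t(S-P)(y,\sigma)j\,d\sigma .
\end{equation*}
From $y_t=U$, \eqref{eq:daf}, \eqref{eq:P}, and \eqref{eq:cov} we get, for all $t$ and $\xi_1<\xi_2$,
\begin{equation*}
y(\xi_2,t)-y(\xi_1,t)=\int_{\xi_1}^{\xi_2}\tilde J\,d\xi,\qquad U(\xi_2,t)-U(\xi_1,t)=\int_{\xi_1}^{\xi_2}\tilde Q\,d\xi .
\end{equation*}
For almost every $t$ the second difference also equals $\int_{\xi_1}^{\xi_2}v(y,t)j\,d\xi$. Hence $\tilde J=j$ and $\tilde Q=v(y,t)j$ almost everywhere. For almost every $\xi$, the functions $\tilde J\geq0$ and $\tilde Q$ are therefore absolutely continuous in time and satisfy
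\begin{equation*}
\tilde J_t=\tilde Q=v(y,t)\tilde J,\qquad \tilde Q_t=(S-P)(y,t)\tilde J\qquad\text{for almost every }t.
\end{equation*}
Fix such a label, and let $\tilde\tau\in(0,\infty]$ be the first zero of $\tilde J$. By (iii) and Gronwall's inequality, $\tilde J$ vanishes after $\tilde\tau$, and then so does $\tilde Q$. Before $\tilde\tau$ the quotient $\tilde V=\tilde Q/\tilde J$ equals $v(y,t)$ almost everywhere, and
\begin{equation*}
(\tilde V+W)_t=S(y,t)-\tilde V^2-\frac12U^2=\frac1p\big(U^2-\tilde V^2\big).
\end{equation*}
It follows that $\tilde J^{1/p}$ and $(\tilde V+W)\tilde J^{1/p}$ solve \eqref{eq:an} before $\tilde\tau$. Thus $\tilde\tau=\tau$, $\tilde J=J$, and $\tilde Q=VJ$, which proves \eqref{eq:claim}.

\emph{Step 3: Verification of $(*)$.} At a regular time $s>0$, property $(*)$ follows from (iii) and Gronwall's inequality. By \eqref{eq:claim} and \eqref{eq:JNbound}, any two characteristics with $X_1(s)\le X_2(s)$ therefore satisfy
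\begin{equation}\label{eq:spread}
0\le X_2(t)-X_1(t)\le C\int_{X_1(s)}^{X_2(s)}\big(1+u_x(x,s)_+\big)^p\,dx,\qquad s\le t\le T,
\end{equation}
with $C$ independent of $s$. By (iv) there are regular times $s_k\downarrow0$ for which the integrands are equi-integrable on each bounded interval. Letting $k\to\infty$ in \eqref{eq:spread}, we see that $X_1(0)=X_2(0)$ implies $X_1=X_2$. So the flow $y$ from time zero is well defined and nondecreasing in $\xi$.

Now take finitely many disjoint intervals in a fixed bounded set, of total length less than $\delta$. Their images under $y(\cdot,s_k)$ do not overlap, and they have total length less than $\delta$ for large $k$. By \eqref{eq:spread} and equi-integrability, the total length of their images under $y(\cdot,t)$ tends to zero with $\delta$, uniformly in the choice of the intervals. Hence $(*)$ holds for $s=0$.

\emph{Step 4: The equations \eqref{eq:UW}.} The functions $y$ and $U$ are continuous, and so is $W$ by \eqref{eq:P} and dominated convergence. By \eqref{eq:wx}, the function $w(x,t)-\int_\xi^xu_0$ has the continuous $x$-derivative $-u$. Its $t$-derivative $\frac12u^2+P$ is continuous in $x$ and locally dominated by an integrable function of $t$. The chain rule along $y(\xi,\cdot)$ therefore applies and gives \eqref{eq:Ww}. Differentiating \eqref{eq:Ww} in $\xi$, we get $W_\xi=u_0-UJ$. Together with $U_\xi=N-WJ$ this yields
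\begin{equation*}
\big(e^y(W+U)\big)_\xi=e^y(N+u_0),\qquad \big(e^{-y}(W-U)\big)_\xi=-e^{-y}(N-u_0).
\end{equation*}
Since $U$ and $W$ are bounded, \eqref{eq:UW} follows. Finally, $|U_\xi|\le C\rho_0$ by \eqref{eq:claim} and \eqref{eq:JNbound}.
\end{proof}

We come to the a priori estimate. By \eqref{eq:wx} we have $(u_x+w)_x=u_0-m$, so up to a fixed function, $u_x+w$ is a primitive of $-m$. An upper bound for it controls $w+|u|$, and hence $|u|$, because $w$ is nonnegative.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $u$ be a dissipative solution on $[0,T]$ with data $u_0\in\D$ such that $u_{0,x}$ is bounded from above. Let $\psi\ge0$ be a $C^1$ function with $\psi$ and $\psi'$ bounded, and put
\begin{equation*}
\mu=\|u_0+\psi'\|_\infty,\qquad L=\esssup(u_{0,x}+\psi),\qquad \ell(t)=(L+\mu)e^{b\mu t}-\mu .
\end{equation*}
Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:max}
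u_x+w+\psi\le\ell(t)\quad\text{a.e.},\qquad |u|+w+\psi\le\ell(t)+\mu .
\end{equation}
In particular, the choice $\psi=0$ gives \eqref{eq:introbound}.
\end{lemma}

\begin{proof}
Write $\hat w=w+\psi\ge0$ and $f=u_0+\psi'$, so that $\hat w_x=f-u$. Let $(U,W)$ be the Lagrangian solution from Proposition \ref{prop:EtoL}. For $t<\tau(\xi)$ put
\begin{equation*}
Y=V+\hat w(y,t)=Z+\psi(y)+\int_\xi^yu_0\,dx,
\end{equation*}
where the second equality is \eqref{eq:Ww}. By \eqref{eq:Z},
\begin{equation}\label{eq:Y}
Y_t=\frac1p(U^2-V^2)+Uf(y).
\end{equation}
We discard the null set of labels for which $Y(\xi,0)>L$, and define
\begin{equation*}
\delta(t)=\sup\big\{(Y(\xi,s)-\ell(s))_+\ \big|\ s\le t,\ s<\tau(\xi)\big\}.
\end{equation*}
This function is nondecreasing, and it is bounded by \eqref{eq:Zbound}. By Proposition \ref{prop:LtoE} and \eqref{eq:cov} we have $u_x+\hat w\le\ell+\delta$ for almost every $x$. Now
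\begin{equation*}
(1+\partial_x)(\hat w+u)=u_x+\hat w+f,\qquad (1-\partial_x)(\hat w-u)=u_x+\hat w-f .
\end{equation*}
Multiply by $e^{x}$ and $e^{-x}$, and integrate over $(-\infty,x)$ and $(x,\infty)$, respectively. Since $\hat w\pm u$ are bounded, this gives
\begin{equation}\label{eq:amp}
\hat w+|u|\le\ell+\delta+\mu .
\end{equation}
Consequently $|U|\le\ell+\delta+\mu$ and $|U|-V\le\ell+\delta+\mu-Y$. We insert the elementary inequality $U^2-V^2\le2|U|(|U|-V)$ in \eqref{eq:Y} and use $2/p=b-1$. The result is
\begin{equation*}
Y_t\le(b-1)|U|(\ell+\delta-Y)+b\mu|U|\le(b-1)|U|(\ell+\delta-Y)+b\mu(\ell+\delta+\mu).
\end{equation*}
Since $\ell'=b\mu(\ell+\mu)$, we arrive at
\begin{equation*}
(Y-\ell)_t+(b-1)|U|(Y-\ell)\le C\delta,\qquad C=(b-1)\|u\|_\infty+b\mu .
\end{equation*}
As $Y\le\ell$ at $t=0$, it follows that $\delta(t)\le C\int_0^t\delta\,ds$. Hence $\delta=0$, and \eqref{eq:max} follows.
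\end{proof}

\begin{theorem}\label{thm:main}
Let $1<b<3$. For every $u_0\in\D$ there is a global dissipative solution $u$ of \eqref{eq:b} with $u(0)=u_0$. Any dissipative solution on an interval $[0,T]$ with the same data coincides with $u$. The maps $u_0\mapsto u(t)$ form a semigroup on $\D$. If $u_0\in\D^M$, then
\begin{equation}\label{eq:global}
u(t)\in\D^C,\qquad u_x\le C+\frac{2}{(b-1)t},\qquad |U|+|W|\le C
\end{equation}
for $0<t\le T$, where $(U,W)$ is the associated Lagrangian solution and $C$ depends only on $b$, $M$, and $T$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:EtoL}, two dissipative solutions with the same data give rise to two Lagrangian solutions, which agree by Lemma \ref{lem:Gamma}. Since $y(\cdot,t)$ is onto and $u(y,t)=U$, the dissipative solutions agree too.

Lemma \ref{lem:local} and Proposition \ref{prop:LtoE} provide a dissipative solution on $[0,T_0]$. By \eqref{eq:oleinik}, $|u|$ and $u_x$ are bounded from above at time $T_0$ in terms of $b$ and $M$. Fix $T>T_0$, and suppose that the solution has been extended to $[0,T_1]$ with $T_0\le T_1\le T$. Apply Lemma \ref{lem:max} on $[T_0,T_1]$ with $\psi=0$. It shows that
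\begin{equation}\label{eq:later}
|u|\le C_1,\qquad u_x\le C_1,\qquad w(x,t)-w(x,T_0)\le C_1\qquad\text{for }T_0\le t\le T_1,
\end{equation}
where $C_1$ depends only on $b$, $M$, and $T$. Thus $u(T_1)\in\D^{M_1}$ with $M_1$ independent of $T_1$, and we can restart at $T_1$ for the time $T_0(b,M_1)$. The slope of the new piece is bounded from above by the second estimate in \eqref{eq:oleinik}. Since $u$ is continuous, \eqref{eq:b} holds across $t=T_1$. The extension is therefore again dissipative, and finitely many steps reach $T$. By uniqueness we obtain a global solution.

On $[0,T_0]$ the function $w$ is bounded in terms of $b$ and $M$, by \eqref{eq:Ww} and Lemma \ref{lem:local}. Together with \eqref{eq:later}, this bounds $u$ and $w$ on $[0,T]$, and then \eqref{eq:Ww} bounds $W$. The other two statements in \eqref{eq:global} follow from Proposition \ref{prop:LtoE}. Time translates of $u$ are dissipative solutions with data in $\D$, so the semigroup property follows from uniqueness.
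\end{proof}

The next corollary collects further properties. Part (a) applies in particular to every classical solution, up to and beyond its blow-up time.

\begin{corollary}\label{cor:props}
Let $u$ be the global dissipative solution with data $u_0\in\D$.
\begin{itemize}
\item[(a)] If $\||u_{0,x}|^p\|_{\ul}<\infty$, then $\||u_x(t)|^p\|_{\ul}$ and the norm of $u(t)$ in $C^{0,(3-b)/2}(\R)$ are bounded on bounded time intervals.
\item[(b)] If $u_0\in W^{1,p}(\R)$, then $u(t)$ is bounded in $W^{1,p}(\R)$ on bounded time intervals. If $u_0$ is periodic, then so is $u(t)$.
\item[(c)] If $u_0$ has a bounded primitive, for instance if $u_0\in L^1(\R)$, then $u$ is bounded on $\R\times[0,\infty)$ and $\big\|\int_0^\infty(u^2+u_x^2)\,dt\big\|_{\ul}<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
Write $z=u_{0,x}(\xi)$. We have $|V|^pJ\le|n-Wa|^p\le C(1+|z|)^p$. Part (a) follows from \eqref{eq:cov} and H\"older's inequality, since $1-\frac1p=\frac{3-b}2$.

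Periodicity is preserved by uniqueness. Let $u_0\in W^{1,p}(\R)$ and $F=|U|+|W|$, which is bounded for $t\le T$. By \eqref{eq:an} we have $|n_t|\le C(1+|z|)F$. Hence
\begin{equation*}
|n|\le C\Big(|z|+\int_0^tF\,ds\Big),\qquad |N|\le C\Big(|z|+|z|^p+\int_0^tF\,ds\Big).
\end{equation*}
Then \eqref{eq:UW} gives $F\le F_0+C\int_0^tG*F\,ds$, where
\begin{equation*}
F_0=C\,G*\big(|u_0|+|u_{0,x}|+|u_{0,x}|^p\big)\in L^p(\R).
\end{equation*}
Iterating, and using that $F$ is bounded, we get
\begin{equation*}
F\le F_*=\sum_{k\ge0}\frac{(CT)^k}{k!}\,G^{*k}*F_0\in L^p(\R).
\end{equation*}
Therefore $(|U|^p+|V|^p)J\le C(|z|^p+F_*^p)$, and (b) follows from \eqref{eq:cov}.

In the situation of (c), $u(1)$ has a bounded primitive by \eqref{eq:wx}, and its slope is bounded from above. Apply Lemma \ref{lem:max} from time $1$, with a bounded $\psi\ge0$ such that $\psi'=-u(1)$. Then $\mu=0$, so $u$ and $w$ are bounded uniformly in time. The last assertion follows because $P(x,t)\geq c\int_x^{x+1}(u^2+u_x^2)$ for some $c>0$.
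\end{proof}

We close the section by showing that the integrability condition in the definition of $\D$ is forced by the equation, even if (iv) is dropped.

\begin{proposition}\label{prop:necessary}
Let $u$ satisfy {\rm(i)--(iii)} of Definition \ref{def:diss} for some $T>0$, and let $u_0=u(0)$ be locally absolutely continuous. Then $u_0\in\D$.
\end{proposition}

\begin{proof}
Let $s\in(0,T/2)$ be regular. As in the proof of Proposition \ref{prop:EtoL}, the flow starting at $s$ satisfies \eqref{eq:claim}, with $K$ independent of $s$. Condition (iv) was not used for this. Measure time from $s$. By linearity, the solution of \eqref{eq:an} with $n(0)=z$ satisfies
\begin{equation*}
a(t)=1+O(t)+z\big(t/p+O(t^2)\big),
\end{equation*}
with constants independent of $z$ and $s$. Hence there is $t_0\in(0,T/2)$ such that $a(t)\ge\frac12(1+zt/p)$ for all $z\ge0$ and $t\le t_0$. These labels do not break up to time $t_0$, and therefore
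\begin{equation*}
\Big(\frac{t_0}{2p}\Big)^p\int_x^{x+1}u_x(\xi,s)_+^p\,d\xi\le\int_x^{x+1}J(\xi,t_0)\,d\xi\le1+2Kt_0 .
\end{equation*}
Along a sequence $s\downarrow0$, the functions $u_x(\cdot,s)_+$ converge weakly in $L^p(x,x+1)$. The limit dominates $u_{0,x}$, since $u(s)\to u_0$ locally uniformly, and its norm is bounded independently of $x$.
\end{proof}

\section{Lipschitz stability}\label{sec:stability}

Lemma \ref{lem:Gamma} compares two solutions under a common bound on $U$ and $W$, and Theorem \ref{thm:main} supplies such a bound on every finite time interval. Both solutions are labeled by initial position, so no relabeling is needed. We first state the outcome in Lagrangian coordinates.

\begin{theorem}\label{thm:stablag}
Let $u_0,\bar u_0\in\D^M$ and $T>0$. There is $C=C(b,M,T)$ such that the corresponding solutions satisfy, for $0\le t\le T$,
\begin{gather}
\|y(t)-\bar y(t)\|_\infty+\|y_\xi(t)-\bar y_\xi(t)\|_{\ul}+\sup_\xi\int_0^T|U-\bar U|\,ds\le C\,d(u_0,\bar u_0),\label{eq:stab1}\\
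\|U(t)-\bar U(t)\|_\infty\le C\,d(u_0,\bar u_0)^\gamma .\label{eq:stab2}
\end{gather}
\end{theorem}

\begin{proof}
By \eqref{eq:global} and \eqref{eq:Dlip} we have $D(T)\le Cd(u_0,\bar u_0)$. This bounds the first and the third term in \eqref{eq:stab1}. For the second term, use $y_\xi=J$ and \eqref{eq:twob}. Estimate \eqref{eq:stab2} follows from the second bound in \eqref{eq:Gamma}.
\end{proof}

By H\"older's inequality, $d(u_0,\bar u_0)\le C\|u_0-\bar u_0\|_{W^{1,p}}$ on bounded subsets of $W^{1,p}(\R)$, and likewise for periodic data. The Eulerian estimates below thus also hold with the Sobolev norm on the right hand side.

\begin{theorem}\label{thm:stability}
Let $1<b<3$, and let $u$ and $\bar u$ be the dissipative solutions with data $u_0,\bar u_0\in\D^M$. For every $T>0$ there is $C=C(b,M,T)$ such that
\begin{align}
\Big\|\int_0^T|u-\bar u|\,dt\Big\|_{\ul}&\le C\,d(u_0,\bar u_0),\label{eq:stab3}\\
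\sup_{0\le t\le T}\|u(t)-\bar u(t)\|_{\ul}&\le C\,d(u_0,\bar u_0)^\gamma,\qquad \gamma=\min\Big\{1,\frac{3-b}{b-1}\Big\}.\label{eq:stab4}
\end{align}
If in addition $\||\bar u_{0,x}|^p\|_{\ul}\le M$, then
\begin{equation}\label{eq:stab5}
\sup_{0\le t\le T}\|u(t)-\bar u(t)\|_\infty\le C\,d(u_0,\bar u_0)^{(3-b)/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\varepsilon=\sup_{t\le T}\|y(t)-\bar y(t)\|_\infty$. By \eqref{eq:stab1}, $\varepsilon\le Cd(u_0,\bar u_0)\le C$. At $x=y(\xi,t)$ we have
\begin{equation}\label{eq:split}
|u-\bar u|(x,t)\le|U-\bar U|(\xi,t)+\int_{x-\varepsilon}^{x+\varepsilon}|\bar u_x(x',t)|\,dx' .
\end{equation}
Integrate over $x\in[x_0,x_0+1]$, and use \eqref{eq:cov}, $J\le C\rho_0$, and $\bar u(t)\in\D^C$. This gives
\begin{equation*}
\int_{x_0}^{x_0+1}|u-\bar u|(x,t)\,dx\le C\int_{x_0-C}^{x_0+C}|U-\bar U|(\xi,t)\,\rho_0(\xi)\,d\xi+C\varepsilon .
\end{equation*}
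Now \eqref{eq:stab3} follows from \eqref{eq:stab1}, and \eqref{eq:stab4} from \eqref{eq:stab2}. Under the additional assumption, the proof of Corollary \ref{cor:props}(a) shows that the integral in \eqref{eq:split} is at most $C\varepsilon^{1-1/p}$. Since $1-\frac1p\le\gamma$, we obtain \eqref{eq:stab5}.
\end{proof}

For $1<b\le2$, estimate \eqref{eq:stab4} is a Lipschitz estimate at every time. For $2<b<3$ no such estimate holds, by Example \ref{ex:gamma}.

\appendix
\section{Examples}\label{sec:examples}

In the first two examples, $u$ is the solution from Example \ref{ex:intro}, extended by zero for $t\ge t_*$. By \eqref{eq:rates} it is continuous, and $u_x$ is square integrable in space and time. Its slope is negative for $|x|<q$ and equals $|u|$ for $|x|>q$, so it is bounded from above. Hence $u$ is the dissipative solution with data $u(0)$.

\begin{example}\label{ex:gamma}
The exponent in \eqref{eq:stab4} cannot be improved for $2<b<3$. For small $\varepsilon>0$ the function $\bar u(x,t)=(1-\varepsilon)u(x,(1-\varepsilon)t)$ is a dissipative solution, and $d(u(0),\bar u(0))\le C\varepsilon$. At time $t_*$ the solution $u$ vanishes, while $\bar u$ has amplitude comparable to $\varepsilon^{p-1}$ and decays like $e^{-|x|}$ outside its peaks. Thus
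\begin{equation*}
\|u(t_*)-\bar u(t_*)\|_{\ul}\asymp\varepsilon^{p-1}=\varepsilon^\gamma .
\end{equation*}
In particular, the integration in time in \eqref{eq:stab3} is needed for a Lipschitz estimate.

The H\"older exponent in Corollary \ref{cor:props}(a) is optimal for all $1<b<3$. Indeed, the quotient $|u(q,t)-u(-q,t)|/q^{\theta}$ is comparable to $\sigma^{p-1-p\theta}$, which is unbounded as $t\uparrow t_*$ if $\theta>\frac{3-b}{2}$.
\end{example}

\begin{example}\label{ex:iv}
Uniqueness fails without condition (iv). The function $\tilde u(x,t)=-u(x,t_*-t)$ satisfies (i)--(iii) on $[0,t_*]$ and has zero initial data, but it is not identically zero. As $t\downarrow0$, its slope is positive and of order $1/t$ on an interval whose length is of order $t^p$. A fixed amount of $(\tilde u_x)_+^p$ therefore concentrates at the origin.
\end{example}

\begin{example}\label{ex:H1}
For $1<b<2$ the space $H^1(\R)$ is too large. In this range $p>2$. Let $u_0$ be compactly supported, smooth away from the origin, and equal to $x_+^{1-1/p}$ near the origin. Then $u_0\in H^1(\R)$, but $(u_{0,x})_+\notin L^p_{\loc}(\R)$. By Proposition \ref{prop:necessary}, no function satisfying (i)--(iii) has the initial value $u_0$, on any time interval.
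\end{example}

\end{document}
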